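\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exa}[thm]{Example}
\newtheorem{qu}[thm]{Question}
\newtheorem{letterthm}{Main Theorem}
\renewcommand{\theletterthm}{}

\newenvironment{pf}{\par\medskip\noindent{\em Proof. }}{\hfill $\square$\par\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}

\title{Poly-context-free groups and free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the word problem of $\Z^2*\Z$ is not an intersection of finitely many context-free languages. Hence the class of poly-context-free groups is not closed under free products, which settles a problem of Holt and Brough. As applications, we determine which Artin groups and which knot groups are poly-context-free.
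\end{abstract}

The \emph{word problem} of a finitely generated group is the set of words in the generators and their inverses that represent the identity. By the work of Muller and Schupp \cite{MS} and Dunwoody \cite{Du}, this language is context-free exactly when the group is virtually free. A group is \emph{poly-context-free} if its word problem is an intersection of finitely many context-free languages. Equivalently, the word problem is accepted by a non-deterministic pushdown automaton that may read its input a fixed number of times \cite{CCFST}.

Brough \cite{Br} showed that this property passes to finitely generated subgroups, finite-index overgroups and finite direct products. So it holds throughout the class $\cP$ of finitely generated groups that virtually embed in a direct product of finitely many free groups, and she conjectured that there are no other examples. The same paper poses the problem, suggested by Holt, of whether the property passes to \emph{free} products, and predicts that $\Z^2*\Z$ is a counterexample. We confirm this prediction.

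\begin{letterthm}
The group $\Z^2*\Z$ is not poly-context-free. In particular, a free product of poly-context-free groups need not be poly-context-free.
\end{letterthm}

Many groups contain $\Z^2*\Z$. In corollary \ref{c:AH} we deduce that no acylindrically hyperbolic group containing $\Z^2$ is poly-context-free. Corollaries \ref{c:Artin} and \ref{c:3m} prove Brough's conjecture for all Artin groups, and for irreducible orientable 3-manifolds with non-empty toral boundary.

The obstructions found in \cite{Br}, which build on work of Liu and Weiner \cite{LW}, apply to many soluble groups. They examine the exponents for which a word $u_1^{x_1}\cdots u_m^{x_m}$ is trivial, and show either that this set is not semilinear or that too many of the equations defining it cross one another. Neither test is suited to $\Z^2*\Z$. Its word problem is multiple context-free \cite{Sa,KS}, so the exponent sets are semilinear. Moreover, once the pattern of cancellation is fixed, two stacks suffice to verify it, one for each coordinate of $\Z^2$. The closest earlier result about this group is the theorem of Bleak and Salazar-D\'iaz \cite{BS} that it does not embed in Thompson's group $V$. That theorem was motivated by the parallel problem for co-word problems \cite{HRRT}, and its proof also uses iterated commutators.

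Our guide is Wilton's treatment of residually free groups \cite{Wi}, which follows B.~Baumslag \cite{Ba}. That class, too, respects direct products but not free products. The reason is that if every homomorphism to a free group kills $b_1$ or $b_2$, then they all kill $[b_1,[b_2,a]]$, whereas the normal form in a free product shows that this element is non-trivial. We shall run this argument with homomorphisms replaced by context-free languages that contain the word problem.

Section \ref{s:languages} reduces the theorem to linear algebra. Subsection \ref{ss:commutators} describes the commutator argument, subsection \ref{ss:pumping} proves a uniform version of a theorem of Ginsburg and Spanier, and subsection \ref{ss:game} uses it to turn a family of grammars into a strategy in a game. In section \ref{s:winning} we defeat every such strategy and draw the consequences. Section \ref{s:more} concerns the groups that the method does not reach.

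\section{Poly-context-free word problems}\label{s:languages}

\subsection{Free products and commutators}\label{ss:commutators}

Throughout, $G=\Z^2*\langle t\rangle$, and $a,b$ is the standard basis of $\Z^2$. The following example is the model for the proof.

\begin{exa}\label{e:model}
Let $f_1,\ldots,f_k$ be homomorphisms from $G$ to free groups. Each $f_j$ kills some non-trivial $\kappa_j\in\Z^2$. Put
\[
\gamma_1=t\kappa_1t^{-1},\qquad \gamma_{j+1}=[\kappa_{j+1},\gamma_j].
\]
Since $\Z^2$ is malnormal in $G$, no $\gamma_j$ lies in $\Z^2$. So $\gamma_k$ is a non-trivial element killed by every $f_j$.
\end{exa}

A context-free language containing the word problem also overlooks some direction $\kappa$ in $\Z^2$. But now the direction can vary from one part of a word to another, and it can depend on the entire word. Thus a change made to deceive the second language may alter the directions that the first one overlooks. We shall deal with the languages one at a time, keeping enough freedom at each stage to make the later changes.

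It is convenient to allow rational exponents. Let $A=\Q^2$ and $\hat G=A*\langle t\rangle$, so that $G\subset\hat G$. We write the operation within $A$ additively.

\begin{defn}
A \emph{template} is a finite string of letters $t^{\pm1}$ and \emph{blanks} $\Box$, in which $t$ has exponent sum zero. Let $I$ be its set of blanks, ordered from left to right, and let $V=A^I$. For $v\in V$, we obtain an element $w(v)\in\hat G$ by writing $v_l$ in the blank $l$. A linear subspace $D\subset V$ is \emph{null} if $w(v)=1$ for all $v\in D$.
\end{defn}

The \emph{value at $v$} of a substring of the template is defined in the same way. We need two consequences of the normal form theorem for free products.

\begin{lem}\label{l:subspaces}
Each of the sets $\{v\mid w(v)=1\}$ and $\{v\mid w(v)\in A\}$ is a finite union of linear subspaces of $V$.
\end{lem}
\begin{pf}
If the template has no letters $t^{\pm1}$ then $w$ is linear. Otherwise, $w(v)\in A$ implies that there are successive letters $t^{\epsilon}$ and $t^{-\epsilon}$ such that the entries between them sum to zero. This is a linear condition, and when it holds the two letters can be erased. The result follows by induction.
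\end{pf}

The second lemma plays the part of the commutator $[\kappa_{j+1},\gamma_j]$.

\begin{lem}\label{l:commutator}
Let each of $\ell_1,\ldots,\ell_R\in\hat G$ be either trivial or outside $A$. Let $e_1,\ldots,e_R\in A$ be not all zero, with $e_r=0$ whenever $\ell_r=1$. Then there are $x_0,\ldots,x_R\in A$, with sum zero, such that the elements
\[
X=x_0\ell_1x_1\cdots\ell_Rx_R,\qquad X'=x_0\ell_1(x_1+e_1)\cdots\ell_R(x_R+e_R)
\]
satisfy $X'X^{-1}\notin A$.
\end{lem}
\begin{pf}
If $\ell_r=1$, set $x_r=0$ and delete this index. We may now write $\ell_r=\alpha_r\ell_r^\circ\beta_r$, where $\alpha_r,\beta_r\in A$ and the normal form of $\ell_r^\circ$ begins and ends with a non-trivial power of $t$. For $1\leq r<R$, choose $x_r$ so that $\beta_r+x_r+\alpha_{r+1}$ is neither $0$ nor $-e_r$. Put $x_R=0$, and choose $x_0$ to make the sum zero. No letters $t^{\pm1}$ cancel in $X$ or $X'$. The two normal forms begin with the same (possibly zero) element of $A$, and differ later on. Hence $X'\notin AX$.
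\end{pf}

\subsection{Pumping with bounded periods}\label{ss:pumping}

Let $\N=\{0,1,2,\ldots\}$. A \emph{linear set} in $\N^m$ is a set of the form $x+\N q_1+\cdots+\N q_u$, where $x\in\N^m$ and the \emph{periods} $q_i\in\N^m$ are non-zero. A set of periods is \emph{stratified} if each has at most two non-zero coordinates, and there are no $i<i'<j<j'$ such that one period has support $\{i,j\}$ and another has support $\{i',j'\}$.

Apart from the bound $p$, the next lemma is due to Ginsburg and Spanier (see theorem 5.4.2 of \cite{Gi}). It is essential for us that $p$ does not depend on $m$, so we give a proof, along the usual lines of the proof of Parikh's theorem \cite{Pa}.

\begin{lem}\label{l:pumping}
For every context-free language $L$ there is a constant $p$ with the following property. For all words $g_0,\ldots,g_m$ and letters $c_1,\ldots,c_m$, the set
\[
\Omega=\{x\in\N^m\mid g_0c_1^{x_1}g_1\cdots c_m^{x_m}g_m\in L\}
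\]
is a finite union of linear sets, each with a stratified set of periods whose coordinates are at most $p$.
\end{lem}
\begin{pf}
The empty word accounts for at most one point of $\Omega$, so we may assume that $L$ has a grammar in Chomsky normal form. Let $\nu$ be the number of non-terminals and put $p=\nu2^{\nu+1}$.

Divide the word corresponding to $x\in\Omega$ into \emph{pieces}, namely the powers $c_i^{x_i}$ and the individual letters of the $g_i$. The number $M$ of pieces does not depend on $x$. In a parse tree, label each node by $(i,Z,j)$, where $Z$ is its non-terminal and $i$ and $j$ are the pieces containing the first and last letters of its yield.

Suppose that a node $y$ has a proper descendant $y'$ with the same label $(i,Z,j)$. The subtree at $y$, minus the subtree at $y'$, is a \emph{loop}. It is a derivation $Z\Rightarrow^*uZu'$ in which $u$ lies in piece $i$ and $u'$ in piece $j$, and neither uses a letter of $g_0,\ldots,g_m$. Call the loop \emph{small} if $|uu'|\leq p$. Cutting out a loop gives a parse tree for another point of $\Omega$, and does not change the remaining labels. Call a tree \emph{reduced} if no small loop can be cut out without changing the set of labels that occur. Each small loop of a reduced tree contains all the occurrences of some label, so such a tree has at most $\nu M^2$ disjoint small loops.

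We claim that there are only finitely many reduced trees. Call a node \emph{heavy} if its yield has more than $2^\nu$ letters. The minimal heavy nodes have disjoint yields, of length at most $2^{\nu+1}$. All but at most $M$ of these yields lie within a single piece, and then the subtree contains a small loop, since some path in it repeats a non-terminal. So, in a reduced tree, the heavy nodes form a subtree with a bounded number of leaves. Along an unbranched path in this subtree, each step loses at most $2^\nu$ letters, and the pair $(i,j)$ changes at most $2M$ times. Any $\nu+1$ consecutive nodes with the same pair $(i,j)$ provide a small loop. Therefore these paths have bounded length, and the claim follows.

To a reduced tree $T$ associate the linear set based at its exponent vector, whose periods are the exponent vectors of all small loops (in any tree) whose top label occurs in $T$. These loops can be inserted into $T$ any number of times, so the linear set lies in $\Omega$. Every parse tree can be cut down to a reduced tree with the same set of labels, so these linear sets cover $\Omega$. Finally, the yields of any two nodes of $T$ are nested or disjoint, so the periods are stratified.
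\end{pf}

\subsection{A game of linear algebra}\label{ss:game}

Fix a template. A linear functional on $V$ has the form $\phi(v)=\sum_{l\in I}\phi_l(v_l)$, where each $\phi_l$ is a functional on $A$. Its \emph{support} is the set of blanks $l$ with $\phi_l\neq0$.

\begin{defn}
Let $S$ be a finite non-empty set of non-zero vectors in $A$. An \emph{$S$-system} is a set $\Phi$ of non-zero functionals on $V$ with the following properties.
\begin{enumerate}
\item Distinct $\phi,\phi'\in\Phi$ have disjoint supports that do not \emph{cross}: there are no blanks $l_1<l_2<l_3<l_4$ with $l_1,l_3$ in the support of $\phi$ and $l_2,l_4$ in the support of $\phi'$.
\item For every $\phi\in\Phi$ and $l\in I$, the functional $\phi_l$ kills some element of $S$.
\end{enumerate}
We write $\ker\Phi$ for the intersection of the kernels of the members of $\Phi$.
\end{defn}

The \emph{$(k,S)$-game} is played on the template by a \emph{builder} and a \emph{checker}. Put $D_0=0$ and $E_0=V$. In round $j$, for $1\leq j\leq k$, the builder names a null subspace $D_j$ with
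\[
D_{j-1}\subset D_j\subset E_{j-1}.
\]
The checker replies with an $S$-system $\Phi_j$ such that $D_j\subset\ker\Phi_j$, and we set $E_j=E_{j-1}\cap\ker\Phi_j$. The builder wins if $E_k$ is not null, and otherwise the checker wins. One should think of $E_j$ as a space of changes that the first $j$ languages fail to notice.

\begin{prop}\label{p:checker}
If $G$ is poly-context-free then there are $k$ and $S$ such that the checker has a winning strategy in the $(k,S)$-game on every template.
\end{prop}
\begin{pf}
Suppose that the word problem of $G$, with respect to $a,b,t$, is $L_1\cap\cdots\cap L_k$, where each $L_j$ is context-free. Let $p$ be the largest of the constants given by lemma \ref{l:pumping}, and let $S$ consist of the non-zero vectors in $\Z^2$ whose coordinates have absolute value at most $p^2$.

Take a template, with blanks $1,\ldots,N$. Replace blank $l$ by a product of $2^l$ words of the form $a^{*}b^{*}(a^{-1})^{*}(b^{-1})^{*}$, where the stars are independent exponents. We call these powers \emph{runs}. Let $m$ be the total number of runs, and let $\pi:\Q^m\to V$ be the linear surjection that adds up the runs in each blank. The word with exponents $x\in\N^m$ represents $w(\pi x)$. Let $\Omega_j\subset\N^m$ be the set of exponents for which this word lies in $L_j$.

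Call a sequence $(x_n)$ in $\N^m$ \emph{graded} if every coordinate tends to infinity, and $x_n(\sigma)/x_n(\rho)\to0$ whenever the run $\sigma$ is in a later blank than the run $\rho$. After round $j$, the checker will hold a graded sequence in $\pi^{-1}(D_j)$ and a finite-index subgroup $\Gamma_j$ of $\pi^{-1}(E_j)\cap\Z^m$ such that
\begin{equation}\label{e:robust}
\text{for each $y\in\Gamma_j$, }\quad x_n+y\in\Omega_1\cap\cdots\cap\Omega_j\quad\text{for all large $n$.}
\end{equation}
For $j=0$ the intersection means $\N^m$. We begin with $\Gamma_0=\Z^m$, and with $x_n(\rho)=n^{N+1-l}$ for every run $\rho$ in blank $l$.

\medskip\noindent\emph{Step 1: making the sequence generic.} Suppose that $D$ is a subspace with $D_j\subset D\subset E_j$. We show that $(x_n)$ can be replaced by a graded sequence in $\pi^{-1}(D)$ that still satisfies (\ref{e:robust}) and is \emph{generic}, meaning that each proper affine subspace of $\pi^{-1}(D)$ contains only finitely many terms.

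Enumerate these affine subspaces, of which there are countably many. The group $\Gamma_j\cap\pi^{-1}(D)$ spans $\pi^{-1}(D)$. So it contains a finite set $Y_n$ that is not covered by any $n$ proper affine subspaces, for instance a grid with $n+1$ points on each side. For any index $h(n)$, we can choose $y_n\in Y_n$ so that $x_{h(n)}+y_n$ avoids the first $n$ subspaces. If $h(n)$ grows fast enough then these points form a graded sequence, and also $x_{h(n)}+Y_n+y\subset\Omega_1\cap\cdots\cap\Omega_j$ for all $y\in\Gamma_j$ of norm at most $n$. This gives the required sequence.

\medskip\noindent\emph{Step 2: the reply.} When the builder names $D_{j+1}$, make the sequence generic in $\pi^{-1}(D_{j+1})$. Since $D_{j+1}$ is null, every $x_n$ lies in $\Omega_{j+1}$. After passing to a subsequence, they all lie in one of the linear sets of lemma \ref{l:pumping}, and the coefficient of each period is either constant or tends to infinity. Thus
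\[
x_n=x+\sum_{q\in Q}\mu_n(q)\,q,
\]
where $x+\sum_{q\in Q}\N q\subset\Omega_{j+1}$, the set $Q$ is stratified with coordinates at most $p$, and every $\mu_n(q)$ tends to infinity. Let $\Lambda$ be the rational span of $Q$. By genericity $\pi^{-1}(D_{j+1})\subset x+\Lambda$, and so $\pi^{-1}(D_{j+1})\subset\Lambda$. In particular, $\ker\pi\subset\Lambda$.

We describe the annihilator of $\Lambda$ as in \cite{Br}. Join two runs by an edge if they form the support of a period in $Q$. A functional that kills $Q$ is determined on each component of this graph by any one of its coefficients there. So the annihilator has a basis of functionals whose supports are distinct components. Since $Q$ is stratified, the edges can be drawn as non-crossing arcs in a half-plane, and so distinct components do not cross.

Each basis element has the form $\phi\circ\pi$. Let $\Phi_{j+1}$ be the set of these $\phi$, so that $\Lambda=\pi^{-1}(\ker\Phi_{j+1})$. If $\phi_l\neq0$ then the corresponding component contains all the $a^{\pm1}$-runs or all the $b^{\pm1}$-runs of blank $l$. These two sets of runs cross, so no blank is in two supports. Hence the supports of the members of $\Phi_{j+1}$ are disjoint and do not cross. Condition (\ref{e:robust}) holds for $j+1$ if we let $\Gamma_{j+1}$ be the intersection of $\Gamma_j$ with the group generated by $Q$.

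\medskip\noindent\emph{Step 3: the reply is an $S$-system.} Passing to a further subsequence, we may choose for each run $\rho$ a period $q_\rho\in Q$, with $\rho$ in its support, such that $\mu_n(q_\rho)/x_n(\rho)$ is bounded away from zero. If the support contains a second run, call it the \emph{partner} of $\rho$. As the sequence is graded, the partner is not in a later blank than $\rho$.

Fix a blank $l$. We claim that $\Lambda$ contains a non-zero integer vector, with coordinates of absolute value at most $p^2$, supported on one run or on two adjacent runs of $l$. This is clear if some run of $l$ has no partner, so assume that they all have partners.

Suppose that some run of $l$ has its partner in $l$, and choose such a pair as close together as possible. By stratification, a run strictly between them would give a closer pair. So they are adjacent, and the claim holds.

Otherwise, all the partners lie in earlier blanks. These blanks have fewer runs in total than $l$ does, so two runs $\rho<\rho'$ of $l$ have the same partner $\sigma$. By stratification, the partner of $\rho+1$ is also $\sigma$. The vector $q_{\rho+1}(\sigma)\,q_\rho-q_\rho(\sigma)\,q_{\rho+1}$ proves the claim.

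Adjacent runs involve different generators. So $\pi$ sends the vector of the claim to an element of $S$ in blank $l$, with zeros elsewhere. Every $\phi_l$ kills this element, as required.

\medskip\noindent\emph{Step 4: the checker wins.} After round $k$, make the sequence generic in $\pi^{-1}(E_k)$. By (\ref{e:robust}), $w(\pi x_n)=1$ for all large $n$. By lemma \ref{l:subspaces}, infinitely many of the $\pi x_n$ lie in a single null subspace, which contains $E_k$ by genericity.
\end{pf}

\section{The free product $\Z^2*\Z$}\label{s:winning}

\subsection{Non-crossing supports}

The checker's weakness is that the supports of a system cannot cross. To exploit it, we offer many equations that do cross, and later make use of some that went unchecked.

Suppose that $m$ disjoint intervals of blanks, called \emph{blocks}, are coloured from left to right by $1,2,\ldots,n,1,2,\ldots,n,\ldots$. A functional \emph{meets} a block if its support does. Given a system $\Phi$, say that two blocks of the same colour are \emph{linked} if some member of $\Phi$ meets these two blocks and no others. A block is \emph{watched} by $\Phi$ if it is linked to another block.

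\begin{lem}\label{l:count}
At most $m$ members of $\Phi$ meet three or more blocks, and at most $4m/n$ blocks are watched by $\Phi$.
\end{lem}
\begin{pf}
If $\phi$ meets three or more blocks, assign to it one of these that is neither the first nor the last. Two functionals assigned the same block would have crossing supports. This proves the first assertion.

Number the blocks in order, and represent a linked pair $i<j$ by the real interval $[i,j]$. The lengths of these intervals are multiples of $n$, and any two of them are nested or have disjoint interiors. By induction on $q$, one of length $qn$ contains at most $2q-1$ of them, including itself. Indeed, it has either at most one maximal proper subinterval in the family, of length at most $(q-1)n$, or at least two, of total length at most $qn$. Summing over the maximal intervals, there are at most $2m/n$ linked pairs.
\end{pf}

\subsection{The template}

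Fix $k$ and $S$. Put $\eta_0=(16|S|)^{-k}$, choose an integer $H>k+1+\log_{3/2}(1/\eta_0)$, and set
\[
n=64k/\eta_0,\qquad z=2^H,\qquad \theta=2^{-z}\eta_0/8.
\]
Let $R_H=1$. For $1\leq i\leq H$, write $m_i=2n\prod_{h=i+1}^H(2nR_h)$, and choose integers $R_{H-1},\ldots,R_1$, in that order, so that
\begin{equation}\label{e:R}
\theta|S|^{-z}R_i>6zk\,m_i\qquad(1\leq i<H).
\end{equation}

Define templates $T_0,\ldots,T_H$ as follows. Let $T_0=t\,\Box\,t^{-1}$. For $i\geq1$, let
\[
T_i=X_1X_2\cdots X_n\,Y_1Y_2\cdots Y_n,
\]
where each $X_c$ and each $Y_c$ is a copy of the string
\[
\Box\,T_{i-1}\,\Box\,T_{i-1}\cdots\Box\,T_{i-1}\,\Box
\]
with $R_i$ copies of $T_{i-1}$. The game will be played on $T_H$.

The copies of $T_i$ in $T_H$ are the \emph{cells of level $i$}. In such a cell $\lambda$, the strings $X_c(\lambda)$ and $Y_c(\lambda)$, with everything inside them, are \emph{blocks of level $i$}, and have colour $c$. There are $m_i$ blocks of level $i$ in $T_H$, and their colours repeat cyclically. So lemma \ref{l:count} applies at each level.

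Number the displayed blanks of a block by $0,\ldots,R_i$, and its cells of level $i-1$ by $1,\ldots,R_i$. We do this from left to right in $X_c(\lambda)$ and \emph{from right to left} in $Y_c(\lambda)$. Cell $r$ of $X_c(\lambda)$ and cell $r$ of $Y_c(\lambda)$ make up the \emph{site} $(\lambda,c,r)$ of level $i$.

The cells are grouped into \emph{classes}, working downwards. The single cell of level $H$ is a class. Given a class $C$ of level $i$ and a pair $(c,r)$, the cells in the sites $(\lambda,c,r)$, for $\lambda\in C$, form a class of level $i-1$. Each class of level $i$ has exactly $2^{H-i}\leq z$ members. If $i<H$, they lie in distinct blocks of level $i+1$, all of the same colour.

The builder's first move is the subspace $D_1$ of vectors of the following form. The blanks in cells of level $0$ contain $0$. For each class $C$ of level $i\geq1$ and each colour $c$, there are $x_0,\ldots,x_{R_i}\in A$, with sum zero, such that
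\[
\text{blank $r$ of $X_c(\lambda)$ contains $x_r$ and blank $r$ of $Y_c(\lambda)$ contains $-x_r$}
\]
for all $\lambda\in C$. By induction on the level, every block and every cell has value $1$ on $D_1$. So $D_1$ is null.

Every system $\Phi$ played by the checker vanishes on $D_1$. For $1\leq i<H$, call $\phi\in\Phi$ \emph{exceptional at level $i$} if it meets at least three blocks of level $i$, or it meets at least three blocks of level $i+1$, or its support contains blank $0$ of some block of level $i$. By lemma \ref{l:count} and the disjointness of supports, at most $3m_i$ members of $\Phi$ are exceptional at level $i$.

\begin{lem}\label{l:local}
Let $\Phi$ be a system that vanishes on $D_1$, and let $\lambda$ be a cell of level $i$, where $1\leq i<H$. Suppose that $\phi\in\Phi$ is not exceptional at level $i$, and that its support contains blank $r$ of $B$, where $B$ is $X_c(\lambda)$ or $Y_c(\lambda)$.
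\begin{enumerate}
\item The block $B$ is watched by $\Phi$.
\item If the block of level $i+1$ containing $\lambda$ is not watched by $\Phi$, then $\phi$ has the same coefficient $\phi_l$ at blank $r$ of $X_c(\lambda)$ as at blank $r$ of $Y_c(\lambda)$.
\end{enumerate}
\end{lem}
\begin{pf}
Let $C$ be the class of $\lambda$. Write $\phi_{B',q}$ for the coefficient of $\phi$ at blank $q$ of a block $B'$, and put
\[
\psi_q=\sum_{\mu\in C}\left(\phi_{X_c(\mu),q}-\phi_{Y_c(\mu),q}\right).
\]
Since $\phi$ kills $D_1$, the functional $\psi_q$ is independent of $q$. Since $\phi$ is not exceptional, $\psi_0=0$. Therefore $\psi_r=0$, and $\phi$ meets a second block $B'$ of colour $c$, in some cell $\mu\in C$. It meets no third block of level $i$, so $B$ and $B'$ are linked.

If $\mu\neq\lambda$ then $\lambda$ and $\mu$ lie in distinct blocks of level $i+1$ with the same colour. As $\phi$ meets no third block of that level, these two are linked. So, under the hypothesis of item 2, $\mu=\lambda$, and the equation $\psi_r=0$ is the required equality.
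\end{pf}

\subsection{Stocks of cells}

After $j$ rounds, the builder will have many cells in which an analogue of the element $\gamma_j$ of example \ref{e:model}, or its inverse, can be written without leaving $E_j$.

\begin{defn}\label{d:stock}
Suppose that $j\geq 1$ rounds have been played. A \emph{stock} of level $i$ and density $\eta>0$ is a set $\cA$, containing a proportion at least $\eta$ of the cells of level $i$, together with vectors $\delta^+_\lambda,\delta^-_\lambda\in E_j$ supported in $\lambda$, for each $\lambda\in\cA$. We require the following.
\begin{enumerate}
\item The space $D_j$ is spanned by $D_1$ and vectors supported in the union of the cells of level $i$. Every cell of level $i$ has value $1$ on $D_j$.
\item For each class $C$ that meets $\cA$ there is a function $\gamma_C:D_j\times\Q\to\hat G$, whose image is not contained in $A$, such that the value of $\lambda$ at $d+s\delta^\pm_\lambda$ is $\gamma_C(d,s)^{\pm1}$ for all $\lambda\in C\cap\cA$, $d\in D_j$ and $s\in\Q$.
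\end{enumerate}
\end{defn}

\begin{lem}\label{l:first}
After round $1$ there is a stock of level $0$ and density $1/|S|$. If there is a stock after round $k$, then the builder has won.
\end{lem}
\begin{pf}
Each blank is in the support of at most one member of $\Phi_1$. So, for each cell of level $0$, some $\kappa\in S$ placed in its blank gives a vector in $E_1$. Take the $\kappa$ that works for the most cells, let $\cA$ be the set of these cells, and let $\delta_\lambda^\pm$ have the single entry $\pm\kappa$. This is a stock, with $\gamma_C(d,s)=t(s\kappa)t^{-1}$.

Given a stock of level $i$ after round $k$, choose $\lambda$, $d$ and $s$ so that $\lambda$ has non-trivial value at $v=d+s\delta_\lambda^+\in E_k$. The other cells of level $i$ have value $1$ at $v$, and in each block of higher level the numbered blanks sum to zero. So $w(v)$ is conjugate to the value of $\lambda$, and $E_k$ is not null.
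\end{pf}

Given a stock $\cA$ of level $i-1$, call a site of level $i$ \emph{full} if both of its cells belong to $\cA$. The builder needs full sites in order to move. If they are scarce, then the stock becomes denser at the next level.

\begin{lem}\label{l:climb}
Suppose that, after round $j$, there is a stock of level $i-1<H$ and density $\eta$, and that the proportion of sites of level $i$ that are full is at most $\eta/2$. Then there is a stock of level $i$ and density $3\eta/2$, still after round $j$.
\end{lem}
\begin{pf}
The proportion of sites containing at least one cell of the stock $\cA$ is at least $2\eta-\eta/2$. For each class $C$ of level $i$, choose $(c,r)$ to maximize the number of $\lambda\in C$ for which $(\lambda,c,r)$ is such a site. Let $\cA'$ be the set of all these $\lambda$, over all classes. By averaging, it contains a proportion at least $3\eta/2$ of the cells of level $i$.

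For $\lambda\in\cA'\cap C$, choose $\mu\in\cA$ in the site $(\lambda,c,r)$ and put $\delta^\pm_\lambda=\delta^\pm_\mu$. These cells $\mu$ all lie in one class $C'$. Whether $\mu$ is in $X_c(\lambda)$ or in $Y_c(\lambda)$, the value of $\lambda$ at $d+s\delta_\lambda^\pm$ is
\[
u\,\gamma_{C'}(d,s)^{\pm1}u^{-1},\qquad u=x_0+\cdots+x_{r-1}\in A,
\]
where the $x_q$ are the entries of $d$ in the numbered blanks of $X_c(\lambda)$. These entries are the same for all $\lambda\in C$. This proves item 2 of definition \ref{d:stock}, and item 1 is inherited from level $i-1$.
\end{pf}

\subsection{Taking a commutator}

If full sites are plentiful, the builder writes mutually inverse words in blocks $X_c$ and $Y_c$ that the earlier systems do not watch. The next system is then unable to check both coordinates of the cancellation between them.

\begin{lem}\label{l:step}
Suppose that, after round $j<k$, there is a stock of level $i-1$ and density $\eta\geq\eta_0$, where $i<H$. Suppose also that the proportion of sites of level $i$ that are full exceeds $\eta/2$. Then the builder can choose $D_{j+1}$ so that, whatever the reply, there is a stock of level $i$ and density $\eta/(16|S|)$ after round $j+1$.
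\end{lem}
\begin{pf}
Write $R=R_i$. In this proof, `exceptional' means exceptional at level $i$.

\medskip\noindent\emph{Step 1: choosing sites.} Call a full site $(\lambda,c,r)$ \emph{good} if neither $X_c(\lambda)$ nor $Y_c(\lambda)$ is watched by any of $\Phi_1,\ldots,\Phi_j$. By lemma \ref{l:count}, the proportion of sites that are good is at least $\eta/2-8k/n\geq\eta/4$.

Fix a class $C$ of level $i$, and let $\cB(c,r)$ be the set of $\lambda\in C$ for which $(\lambda,c,r)$ is good. Call $(c,r)$ \emph{rare} if there are fewer than $\theta R$ indices $r'$ with $\cB(c,r')=\cB(c,r)$. Since $C$ has at most $2^z$ subsets, the proportion of rare pairs is at most $2^z\theta\leq\eta/8$. Among the other pairs, choose one with $\cB(c,r)$ as large as possible. We obtain a colour $c$, a set $\cB_C\subset C$ and a set $J$ of at least $\theta R$ indices, such that $(\lambda,c,r)$ is good whenever $\lambda\in\cB_C$ and $r\in J$. Both $c$ and $J$ depend on $C$.

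The ratio $|\cB_C|/|C|$ is at least the proportion of good sites in the cells of $C$, minus $\eta/8$. So the union $\cB$ of the sets $\cB_C$ contains a proportion at least $\eta/8$ of the cells of level $i$. From now on we ignore any class in which no chosen cell remains.

\medskip\noindent\emph{Step 2: the move.} For each $\lambda\in\cB$ and $r\in J$, take the vector $\delta^+$ of cell $r$ of $X_c(\lambda)$ and the vector $\delta^-$ of cell $r$ of $Y_c(\lambda)$. Let $\delta\in E_j$ be the sum of all these vectors, and put
\[
D_{j+1}=D_j+\Q\delta.
\]
Consider a point $v=d+s\delta$, with $d\in D_j$. For $\lambda\in\cB_C$, the blocks $X_c(\lambda)$ and $Y_c(\lambda)$ have values
\begin{equation}\label{e:X}
X(v)=x_0\ell_1x_1\cdots\ell_Rx_R\qquad\text{and}\qquad X(v)^{-1}.
\end{equation}
Here the $x_r$ are entries of $d$, and $\ell_r=1$ for $r\notin J$. For $r\in J$ we have $\ell_r=\gamma_{C_r}(d,s)$, where $C_r$ is the class determined by $C$ and $(c,r)$. In particular, $X(v)$ is the same for all $\lambda\in\cB_C$. Every other block of level $i$ has value $1$. Thus item 1 of definition \ref{d:stock} holds for $D_{j+1}$ at level $i$, and $D_{j+1}$ is null. So the move is legal. Let $\Phi_{j+1}$ be the reply.

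\medskip\noindent\emph{Step 3: the functionals that are not exceptional.} Remove from $\cB$ the cells that lie in a block of level $i+1$ watched by $\Phi_{j+1}$. These make up a proportion at most $4/n\leq\eta/16$ of the cells of level $i$, so a proportion at least $\eta/16$ remains.

Let $\lambda\in\cB_C$ and $r\in J$, and consider blank $r$ of $X_c(\lambda)$ and blank $r$ of $Y_c(\lambda)$. By item 1 of lemma \ref{l:local}, neither is in the support of a non-exceptional member of $\Phi_1,\ldots,\Phi_j$. By item 2, if either is in the support of a non-exceptional member of $\Phi_{j+1}$, then so is the other, with the same coefficient. Since the supports in $\Phi_{j+1}$ are disjoint, there is $\kappa(\lambda,r)\in S$ which, placed in either of the two blanks alone, is killed by every non-exceptional member of $\Phi_1,\ldots,\Phi_{j+1}$.

There is a subset $J'\subset J$, of size at least $\theta|S|^{-z}R$, such that the function $\lambda\mapsto\kappa(\lambda,r)$ on $\cB_C$ is the same for all $r\in J'$. Let $\kappa$ be the most frequent value of this function, and let $\cA'_C\subset\cB_C$ be the set on which it is attained. The union $\cA'$ of the sets $\cA'_C$ contains a proportion at least $\eta/(16|S|)$ of the cells of level $i$.

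\medskip\noindent\emph{Step 4: the exceptional functionals.} Fix $C$, and take rational unknowns $(s_r)_{r\in J'}$. For $\lambda\in\cA'_C$, let $\delta^+_\lambda$ have entry $s_r\kappa$ in blank $r$ of $X_c(\lambda)$, and let $\delta^-_\lambda$ have entry $-s_r\kappa$ in blank $r$ of $Y_c(\lambda)$, for each $r\in J'$. All their other entries are zero.

By step 3, these vectors lie in $E_{j+1}$ provided that the exceptional functionals kill them. There are at most $2z$ vectors and at most $3km_i$ exceptional functionals. So this is a system of at most $6zk\,m_i$ homogeneous linear equations, and by (\ref{e:R}) it has a non-zero solution. Fix one.

\medskip\noindent\emph{Step 5: the new values.} For $v\in D_{j+1}$ and $s'\in\Q$, let $X(v,s')$ be obtained from the expression for $X(v)$ in (\ref{e:X}) by replacing $x_r$ with $x_r+s's_r\kappa$ for each $r\in J'$. Put
\[
\gamma_C(v,s')=X(v,s')X(v)^{-1}.
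\]
For $\lambda\in\cA'_C$, this is the value of $\lambda$ at $v+s'\delta_\lambda^+$. The value at $v+s'\delta_\lambda^-$ is $X(v)X(v,s')^{-1}$, which is its inverse.

It remains to find a value of $\gamma_C$ outside $A$. For each $r\in J$, the set of $(d,s)$ with $\gamma_{C_r}(d,s)\in A$ is a finite union of proper subspaces of $D_j\times\Q$, by lemma \ref{l:subspaces} and the definition of a stock. So we can choose $v=d+s\delta$ such that $\ell_r\notin A$ for every $r\in J$. By adding a vector of $D_1$ to $v$, we can then give $x_0,\ldots,x_R$ any values with sum zero, without changing the $\ell_r$. Lemma \ref{l:commutator} provides values for which $\gamma_C(v,1)\notin A$. Hence $\cA'$ is a stock.
\end{pf}

\subsection{Conclusion}

\begin{thm}\label{t:builder}
For every $k$ and $S$, the builder has a winning strategy in the $(k,S)$-game on the template $T_H$.
\end{thm}
\begin{pf}
The builder plays $D_1$ and obtains the stock of lemma \ref{l:first}. Until $k$ rounds have been played, the builder applies lemma \ref{l:climb} or lemma \ref{l:step}, according to the proportion of full sites. Each application raises the level by one.

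Lemma \ref{l:step} is used at most $k-1$ times. So, after $N$ uses of lemma \ref{l:climb}, the density is at least $(3/2)^N\eta_0$. Therefore the density never falls below $\eta_0$, and $N\leq\log_{3/2}(1/\eta_0)$. By the choice of $H$, the level stays below $H-1$, so one of the two lemmas always applies. The process ends with a stock after round $k$, and the builder wins by lemma \ref{l:first}.
\end{pf}

Together with proposition \ref{p:checker}, this proves the main theorem. Since the property passes to finitely generated subgroups, no group that contains $\Z^2*\Z$ is poly-context-free. The first consequence is that free products of groups in $\cP$ are poly-context-free only in the obvious case.

\begin{cor}
Let $G_1$ and $G_2$ be non-trivial finitely generated groups. If $G_1$ contains $\Z^2$ then $G_1*G_2$ is not poly-context-free. If $G_1,G_2\in\cP$, then $G_1*G_2$ is poly-context-free if and only if both factors are virtually free.
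\end{cor}
\begin{pf}
For non-trivial $g\in G_2$, the subgroups $G_1$ and $gG_1g^{-1}$ generate their free product. This gives the first assertion. Next, embed a group in a product of free groups using as few factors as possible. If there are two or more, then the group meets each factor non-trivially, and so contains $\Z^2$. Thus a group in $\cP$ is virtually free or contains $\Z^2$. Finally, a free product of two virtually free groups is virtually free.
\end{pf}

\begin{cor}\label{c:AH}
A finitely generated acylindrically hyperbolic group that contains $\Z^2$ is not poly-context-free.
\end{cor}
\begin{pf}
Such a group $\Gamma$ has a maximal finite normal subgroup $K$, and $\Gamma/K$ is again acylindrically hyperbolic \cite{DGO,MO}. The subgroup $\Z^2$ injects into $\Gamma/K$. It has bounded orbits in any acylindrical action on a hyperbolic space, by theorem 1.1 of \cite{Os}. Abbott and Dahmani \cite{AD} prove the following: if a group without non-trivial finite normal subgroups acts acylindrically and non-elementarily on a hyperbolic space, and a subgroup $P$ has bounded orbits, then $\langle P,g\rangle=P*\langle g\rangle$ for some loxodromic element $g$. Apply this to the image of $\Z^2$, and lift $g$ to $\Gamma$, to obtain a copy of $\Z^2*\Z$ in $\Gamma$.
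\end{pf}

We can now verify Brough's conjecture for two classical families.

\begin{cor}\label{c:Artin}
A finitely generated Artin group is poly-context-free if and only if it is a direct product of free groups and two-generator Artin groups, and in that case it belongs to $\cP$. In particular, the braid group $B_n$ is poly-context-free if and only if $n\leq3$.
\end{cor}
\begin{pf}
A two-generator Artin group is free or virtually the product of a free group with $\Z$. So the groups listed belong to $\cP$. For the converse, it is enough to exclude an irreducible Artin group with at least three standard generators and at least one finite Coxeter exponent.

If some exponent equals $2$ then, since the Coxeter diagram is connected, there are commuting generators $s,s'$ that are both adjacent to a third generator $u$. Crisp and Paris \cite{CP} proved that the only relations among the squares of the standard generators are the evident commutations. Hence $\langle s^2,s'^2,u^2\rangle\cong\Z^2*\Z$. This case includes $B_n$ for $n\geq4$.

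If no exponent equals $2$ then the group is two-dimensional. Irreducible two-dimensional Artin groups of rank at least three are acylindrically hyperbolic \cite{Va}. A pair of generators with finite exponent generates the corresponding two-generator Artin group \cite{vdL}, which contains $\Z^2$. So corollary \ref{c:AH} applies.
\end{pf}

\begin{cor}\label{c:3m}
Let $M$ be a compact, orientable, irreducible 3-manifold whose boundary is a non-empty union of tori. Then $\pi_1(M)$ is poly-context-free if and only if $M$ is Seifert-fibred, and in that case $\pi_1(M)\in\cP$. In particular, the non-trivial knots with poly-context-free groups are exactly the torus knots.
\end{cor}
\begin{pf}
A Seifert-fibred manifold with boundary is finitely covered by the product of a circle and a surface with boundary, so its group lies in $\cP$. Suppose that $M$ is not Seifert-fibred. Then it is neither a solid torus nor an interval bundle over a torus or Klein bottle. So its boundary is incompressible, and $\pi_1(M)$ contains $\Z^2$ and is not virtually polycyclic \cite{AFW}. By \cite{MO}, a compact, orientable, irreducible 3-manifold is Seifert-fibred, or else its group is virtually polycyclic or acylindrically hyperbolic. The result follows from corollary \ref{c:AH}.
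\end{pf}

\section{Groups without $\Z^2$ subgroups}\label{s:more}

The argument used $\Z^2$ in two ways. The crossing in the word $a^xb^ya^{-x}b^{-y}$ forces each language to overlook a direction, and commutativity turns the resulting constraints into linear equations. Neither feature is present in a hyperbolic group. There, a large power can cancel only against powers that follow the same axis, in a tree-like pattern, so varying exponents seems too weak to distinguish the group from a free one. Our method therefore says nothing about the following case of Brough's conjecture.

\begin{qu}
Is every poly-context-free hyperbolic group virtually free? In particular, can the fundamental group of a closed hyperbolic surface be poly-context-free?
\end{qu}

\end{document}
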